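# Partial linearity of minimal $L^2$ integrals from Hörmander's estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bao, Guan and Yuan proved that if the minimal $L^2$ integral is linear on an interval, then a single holomorphic form is minimal on all the corresponding sublevel sets. We prove this in full generality from the ordinary Hörmander estimate and Tonelli's theorem. No twisted estimate, extension theorem or concavity theorem is used. We also give a short proof of their characterization of partial linearity on open Riemann surfaces, and remove its compactness hypothesis.

## 1. Results

### Setting

We use the setting of [BGY]. Let $M$ be a complex $n$-manifold. Let $X\subset M$ be closed and locally negligible for $L^2$ holomorphic functions, and let $Z$ be a nowhere dense analytic subset. Assume that $Y=M\setminus(X\cup Z)$ is weakly pseudoconvex and Kähler.

Let $\psi$ and $\Phi=\varphi+\psi$ be plurisubharmonic (psh) on $M$, and put $T=-\sup\psi$. Let $c>0$ be a function on $(T,\infty)$ such that

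* $w(s):=c(s)e^{-s}$ is nonincreasing, and $h(t):=\int_t^\infty w<\infty$ for $t>T$;
* for some closed set $E\subset Z\cap\{\psi=-\infty\}$, the weight $e^{-\varphi}c(-\psi)$ has a positive lower bound on each compact subset of $M\setminus E$.

For an $(n,0)$-form $F$, write $|F|^2=i^{n^2}F\wedge\bar F$ and
$$D_t=\{\psi<-t\},\qquad \|F\|_t^2=\int_{D_t}|F|^2e^{-\varphi}c(-\psi)=\int_{D_t}|F|^2e^{-\Phi}w(-\psi).$$

Fix a set $Z_0\subset\{\psi=-\infty\}$, a holomorphic $(n,0)$-form $f$ near $Z_0$, and ideals $\mathcal F_z\supset\mathcal I(\Phi)_z$ for $z\in Z_0$. Here $\mathcal I(\Phi)$ is the multiplier ideal sheaf. A holomorphic $(n,0)$-form $F$ is *admissible* if $(F-f)_z\in\mathcal F_z\otimes K_M$ for all $z\in Z_0$. The minimal $L^2$ integral is
$$G(t)=\inf\{\|F\|_t^2: F\text{ admissible on }D_t\}.$$

The main theorem is the following.

**Theorem A** ([BGY, Theorem 1.5]). *Let $T<T_1<T_2<\infty$. Suppose that $G$ is an affine function of $h$ on $[T_1,T_2]$, with slope*
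$$\kappa=\frac{G(T_1)-G(T_2)}{\int_{T_1}^{T_2}w}.$$
*Then there is a unique admissible form $F$ on $D_{T_1}$ with $\|F\|_t^2=G(t)$ for all $t\in[T_1,T_2]$. For every measurable $\alpha\ge0$ and $T_1\le t_1<t_2\le T_2$,*
$$\int_{\{-t_2\le\psi<-t_1\}}|F|^2e^{-\varphi}\alpha(-\psi)=\kappa\int_{t_1}^{t_2}\alpha(s)e^{-s}\,ds.\tag{1}$$

For the second theorem, let $M=\Omega$ be an open Riemann surface with Green function $g=G_\Omega(\cdot,z_0)<0$. Let $\varphi_0$ be subharmonic, let $\tau<0$, and set
$$\psi=g+\max(g,\tau),\qquad \varphi=\varphi_0+\min(g,\tau),\qquad\text{so that}\quad\Phi=\varphi_0+2g+\tau.$$
Take $X=\emptyset$, $Z=E=Z_0=\{z_0\}$ and $\mathcal F_{z_0}=\mathcal I(\Phi)_{z_0}$. Assume $h(0)<\infty$.

**Theorem B.** *Suppose $0<G(0)<\infty$. Then $G$ is an affine function of $h$ on each of $[0,-2\tau]$ and $[-2\tau,\infty)$ if and only if*
$$\Phi=2\log|m|\quad\text{for some }m\in\mathcal O(\Omega)\text{ with }\operatorname{ord}_{z_0}m=\operatorname{ord}_{z_0}f+1.\tag{2}$$

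This is [BGY, Theorem 1.11] without its hypothesis $\{g=\tau\}\Subset\Omega$. There, condition (2) is written as two conditions:

* $\varphi_0=2\log|q|+2u$, with $q$ holomorphic, $u$ harmonic and $\operatorname{ord}_{z_0}q=\operatorname{ord}_{z_0}f$;
* $-u$ and $g$ have the same character, that is, $e^{u+g}=|\zeta|$ for some $\zeta\in\mathcal O(\Omega)$.

These give (2) with $m=e^{\tau/2}q\zeta$. Conversely, given (2), choose $\zeta$ with divisor $z_0$ by Weierstrass' theorem, and put $q=e^{-\tau/2}m/\zeta$ and $u=\log|\zeta|-g$.

### Previous work

Concavity of $G$ as a function of $h$ is due to Guan [G], and in the present generality to Guan, Mi and Yuan [GMY]. For $G$ linear on the whole half-line, coincidence of the minimizers was proved in [GM], [XZ, Remark 5.3], [GY] and [GMY]; see [Xu] for a recent application. Dong [Do] treated the unweighted Bergman kernel of a Riemann surface using the Maitani–Yamaguchi variation formula.

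The only proofs of the two partial linearity theorems that I know are those of [BGY].

* Their proof of Theorem A rests on the sharp $\bar\partial$-estimate with gain from [GMY], which comes from the twisted Bochner–Kodaira inequality and the ODE method of [GZ]. They pass to a limit, analyse the equality case, and obtain (1) by several successive approximations.
* Their proof of the characterization also uses concavity and the classification of the fully linear case in [GY].

### What is new

We apply the untwisted Hörmander estimate with the weight $\Phi+p\max(\psi+t,0)$, which does not involve the gain. Its left side dominates an average of the norms $\|\cdot\|_x^2$. When $G$ is linear, the main terms cancel exactly. What remains says that one form is within $O(1/p)$ of being minimal, on average over the levels. Letting $p\to\infty$ proves Theorem A. Concavity follows from the same argument.

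For Theorem B, we observe that linearity produces an equality case of Hörmander's inequality. Its Euler–Lagrange equation gives (2).

The weight $p\max(\psi+t,0)$ with $p\to\infty$ is borrowed from Berndtsson and Lempert [BL], who combine it with positivity of direct images. The cutoff in Lemma 1 is that of [GZ]. Bounding the mass of a thin shell by an increment of $G$ is an idea from [G].

## 2. Two standard facts

Forms on $D_t$ are always extended by zero to $M$. If $F$ is holomorphic on $D_t$ and $\|F\|_t<\infty$, then $F\in L^2_{\rm loc}(M)$. Off $E$ this follows from the lower bound on the weight, and near $E\subset D_t$ from holomorphy.

**Minimizers.** A $\|\cdot\|_t$-Cauchy sequence of admissible forms converges locally uniformly on $D_t\setminus Z$, and hence on $D_t$ by the maximum principle. Its limit is admissible, because ideals of $\mathcal O_z$ are closed under uniform convergence near $z$ [GR]. So the admissible forms of finite norm are a closed affine subspace of a Hilbert space. If $G(t)<\infty$, there is therefore a unique minimizer $F_t$, and
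$$\|H\|_t^2=G(t)+\|H-F_t\|_t^2\qquad\text{for all admissible }H.\tag{3}$$

**Lemma 1** (Hörmander's estimate). *Let $F$ be holomorphic on $D_t$ with $\|F\|_t<\infty$, and let $p>0$. Let $v$ be a smooth convex function on $\mathbb R$ such that $v''$ has compact support in $(-\infty,-t)$, with $v=0$ to the left of this support and $v'=1$ to the right. Then there is a holomorphic $(n,0)$-form $H$ on $M$ with*
$$\int_M\big|H-(1-v'(\psi))F\big|^2e^{-\Phi-pv(\psi)}\le\frac1p\int_{D_t}v''(\psi)|F|^2e^{-\Phi}.$$

For smooth data this is the usual estimate, since $v\geq 0$ and
$$\bar\partial\big((1-v'(\psi))F\big)=-v''(\psi)\,\bar\partial\psi\wedge F,\qquad i\partial\bar\partial\big(\Phi+pv(\psi)\big)\ge p\,v''(\psi)\,i\partial\psi\wedge\bar\partial\psi.$$
The routine regularization is written out in Section 4.

## 3. Proof of Theorem A

We need only that a line touches $G$ from below.

**Proposition 2.** *Let $T<a<t<b$, $G(t)<\infty$ and $\kappa\ge0$. Put $\ell(x)=G(t)+\kappa\int_x^t w$, and suppose $G\ge\ell$ on $[a,b]$. Then $G(a)=\ell(a)$, and $\|F_a\|_x^2=\ell(x)$ for all $x\in[a,t]$.*

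*Proof.* Fix $p\ge1$ and put $\rho(s)=e^{p(\min(s,t)-a)}$.

**Step 1: Hörmander's estimate.** For $0<\varepsilon<b-t$ we have
$$\|F_t\|_t^2-\|F_t\|_{t+\varepsilon}^2\le G(t)-G(t+\varepsilon)\le\kappa\int_t^{t+\varepsilon}w.$$
Since $w$ has a positive right limit at $t$, it follows that
$$\int_{D_t\setminus D_{t+\varepsilon}}|F_t|^2e^{-\Phi}\le(\kappa+o(1))\,\varepsilon\qquad(\varepsilon\to0).\tag{4}$$

Apply Lemma 1 to $F_t$, with $v''\le(1+\varepsilon)/\varepsilon$ supported in $(-t-\varepsilon,-t)$. By (4), the right side in the lemma is at most $\kappa/p+o(1)$, and $\int|v'(\psi)F_t|^2e^{-\Phi}=O(\varepsilon)$. Also $v(\psi)\le\max(\psi+t,0)+\varepsilon$. The triangle inequality gives
$$\int_M|H-F_t|^2e^{-\Phi-p\max(\psi+t,0)}\le\frac\kappa p+o(1).$$
Multiply by $e^{p(t-a)}$ and take $\varepsilon$ small, depending on $p$. We obtain a holomorphic form $H_p$ on $M$ with
$$\int_M|H_p-F_t|^2e^{-\Phi}\rho(-\psi)\le\frac{\kappa e^{p(t-a)}+1}{p}=\kappa\int_a^t\rho+\frac{\kappa+1}{p}.\tag{5}$$

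In particular, $|H_p-F_t|^2e^{-\Phi}$ is integrable on $D_t$, so $H_p$ is admissible. Hence
$$d_p(x):=\|H_p\|_x^2-\ell(x)\ge0\qquad(a\le x\le t).$$
Since $F_t=0$ outside $D_t$, identity (3) gives
$$\|H_p-F_t\|_x^2=\|H_p\|_x^2-G(t)=\kappa\int_x^tw+d_p(x).\tag{6}$$

**Step 2: averaging over the levels.** The function $\gamma=\rho/w$ is nondecreasing. Let $\nu$ be the positive measure carried by $[a,t)$ with $\nu([a,s))=\gamma(s-)$ for $a<s\le t$. Then
$$w(s)\,\nu([a,s))\le\rho(s)\qquad\text{for all }s>a,$$
with equality for almost every $s\in(a,t)$. By Tonelli's theorem,
$$\int\|H_p-F_t\|_x^2\,d\nu(x)\le\int_M|H_p-F_t|^2e^{-\Phi}\rho(-\psi),\qquad \int\Big(\int_x^tw\Big)d\nu(x)=\int_a^t\rho.$$
Integrate (6) against $\nu$ and compare with (5). The terms $\kappa\int_a^t\rho$ cancel, leaving
$$\int d_p\,d\nu\le\frac{\kappa+1}{p}.$$

We have $\gamma(a)=1/w(a)$. For $a\le x<y\le t$, we also have
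$$\gamma(y)-\gamma(x)\ge\frac{\rho(y)-\rho(x)}{w(x)}\ge\frac{y-x}{w(a)}.$$
So $w(a)\,\nu\ge\delta_a+dx$ on $[a,t)$, and therefore
$$d_p(a)+\int_a^td_p(x)\,dx\le\frac{(\kappa+1)\,w(a)}p.\tag{7}$$

**Step 3: let $p\to\infty$.** Since $d_p(a)\to0$, we get $G(a)=\ell(a)$. Then (3) gives $\|H_p-F_a\|_a^2=d_p(a)\to0$. Thus $d_p(x)\to\|F_a\|_x^2-\ell(x)$ for each $x\in[a,t]$.

By (7) and Fatou's lemma, $\|F_a\|_x^2=\ell(x)$ for almost every $x$. This extends to every $x\in(a,t]$ by approaching $x$ from the left, because $\|F_a\|_x^2$ is nonincreasing and bounded below by the continuous function $\ell$. ∎

**Proof of Theorem A.** Put $F=F_{T_1}$. Apply Proposition 2 with $a=T_1$, $b=T_2$ and any $t\in(T_1,T_2)$. It gives $\|F\|_t^2=G(t)$. The endpoint follows from
$$G(T_2)\le\|F\|_{T_2}^2\le\|F\|_t^2=G(t)\to G(T_2)\qquad(t\uparrow T_2).$$
Uniqueness holds because the minimizer on $D_{T_1}$ is unique.

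Let $\mu$ be the image of the measure $|F|^2e^{-\varphi}c(-\psi)$ under $-\psi$. For $T_1\le t_1<t_2\le T_2$,
$$\mu((t_1,t_2])=G(t_1)-G(t_2)=\kappa\int_{t_1}^{t_2}w.$$
Hence $\mu=\kappa w\,ds$ on $(T_1,T_2]$. Integrating $\alpha/c$ gives (1) for Borel $\alpha$. A Lebesgue measurable $\alpha$ lies between two Borel functions that agree almost everywhere, so (1) holds for it too. ∎

The following consequence is not needed elsewhere. It shows that finiteness of $G$ in Theorem A is automatic under the hypotheses of [BGY].

**Corollary 3** ([G], [GMY]). *If $G$ is finite somewhere, then it is finite on $(T,\infty)$ and concave there as a function of $h$.*

*Proof.* Suppose $x_j\downarrow x$ and $\lim G(x_j)<\infty$. By (3), $\|F_{x_j}-F_{x_i}\|_{x_i}^2\le G(x_j)-G(x_i)$ for $j>i$. So the $F_{x_j}$ converge on each $D_y$, $y>x$, to an admissible form on $D_x$ of squared norm at most $\lim G(x_j)$. Thus the nonincreasing function $G$ is right continuous, and hence lower semicontinuous.

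If the corollary fails, there are $a<b$ and an affine function $L$ of $h$ with $L\le G$ at $a$ and $b$, but $L>G$ somewhere between them. The slope of $L$ is positive because $G$ is nonincreasing. The function $G-L$ attains a minimum $-\delta<0$ on $[a,b]$ at an interior point. Proposition 2 with $\ell=L-\delta$ gives $G(a)=L(a)-\delta$, a contradiction. ∎

## 4. Proof of Lemma 1

We use two classical results.

**(R) Regularization** ([D]; see [BK, Theorem 2]). On a relatively compact open subset of a Kähler manifold $(Y,\omega_0)$, a locally bounded psh function on $Y$ is the decreasing limit of smooth functions $u_j$ with $i\partial\bar\partial u_j\ge-\varepsilon_j\omega_0$, where $\varepsilon_j\to0$.

**(H) The $L^2$ estimate** (see [D]). Let $\omega$ be a complete Kähler metric, $\phi$ a smooth weight, $\xi$ a bounded continuous $(0,1)$-form, and $\delta>0$. Assume $i\partial\bar\partial\phi\ge i\bar\xi\wedge\xi-\delta\omega$. If $A$ is an $(n,0)$-form in $L^2(e^{-\phi})$ and $\xi\wedge A$ is $\bar\partial$-closed, then there are forms $U$ and $R$ with
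$$\xi\wedge A=\bar\partial U+\sqrt\delta\,R,\qquad \|U\|^2+\|R\|^2\le\|A\|^2\quad\text{in }L^2(e^{-\phi}).$$

To recall why, take an $(n,1)$-form $\eta\in\operatorname{Dom}\bar\partial^*$. The Bochner–Kodaira inequality, applied to its projection onto $\ker\bar\partial$, gives
$$|\langle\xi\wedge A,\eta\rangle|^2\le\|A\|^2\big(\|\bar\partial^*\eta\|^2+\delta\|\eta\|^2\big).$$
The Hahn–Banach theorem then produces $U$ and $R$.

*Proof of Lemma 1.* Put $V=(1-v'(\psi))F\in L^2_{\rm loc}(M)$. Let $C$ denote the right side in the lemma, which is finite since $\|F\|_t<\infty$. For large $N$, replacing $\psi$ by $\max(\psi,-N)$ while keeping $\Phi$ changes none of $D_t$, $V$, $v(\psi)$, $C$. So we may assume $\psi$ is locally bounded.

Exhaust $Y$ by sublevel sets $Y_k$ of a smooth psh exhaustion function. Each $Y_k$ is weakly pseudoconvex, so it carries a complete Kähler metric $\omega\ge\omega_0$ [D, Théorème 1.3].

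Fix $k$. By (R), choose smooth $\psi_j\downarrow\psi$ and $\Phi_j\downarrow\max(\Phi,-k)$ near $\overline{Y_k}$. The form $V_j=(1-v'(\psi_j))F$ is smooth, because $\psi_j\ge\psi$ forces the support of the cutoff to lie in $D_t$. Apply (H) on $Y_k$ with
$$\phi_j=\Phi_j+pv(\psi_j),\qquad \xi=\sqrt{pv''(\psi_j)}\;\bar\partial\psi_j,\qquad A=-\sqrt{v''(\psi_j)/p}\;F,$$
and $\delta_j=(1+p)\varepsilon_j$. This gives $\bar\partial(V_j-U_j)=\sqrt{\delta_j}\,R_j$. By dominated convergence,
$$\limsup_j\big(\|U_j\|^2+\|R_j\|^2\big)\le C.$$

The $\phi_j$ are uniformly bounded and converge pointwise, and $V_j\to V$ in $L^2(Y_k)$. If $U$ is a weak limit of a subsequence of $(U_j)$, then $H_k=V-U$ is holomorphic on $Y_k$, and
$$\int_{Y_k}|H_k-V|^2e^{-\max(\Phi,-k)-pv(\psi)}\le C.$$

Now let $k\to\infty$. The weights are locally bounded below, uniformly in $k$. Montel's theorem and Fatou's lemma give a holomorphic $H$ on $Y$ with the required estimate. That estimate implies $H\in L^2_{\rm loc}(M)$, so $H$ extends across $X$ and then across $Z$. ∎

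This completes the proof of Theorem A.

## 5. Proof of Theorem B

### Necessity

By Theorem A and uniqueness of minimizers, the $F_t$ with $t>0$ are restrictions of one form $F$ on $\Omega$. Since $G(0)>0$, the zero form is not admissible, so $F\not\equiv0$.

Let $\Omega'$ be $\Omega$ minus $z_0$ and the zeros of $F$ and $\partial g$. The removed set is discrete, so $\Omega'$ is connected. We will show that
$$Q=|F/\partial g|^2e^{-\Phi}$$
is constant on $\Omega'$.

**An equality case of Hörmander's estimate.** Fix $[T_1,T_2]$ inside $(0,-2\tau)$ or $(-2\tau,\infty)$. On $S=\{-T_2<\psi<-T_1\}$, the function $\psi$ is an affine function of $g$.

Choose a smooth function $\beta$ on $(-\infty,-T_1)$ such that

* $\beta=0$ on $(-\infty,-T_2]$;
* $\beta''>0$ on $(-T_2,-T_1)$;
* $\beta'(y)=2/(-T_1-y)$ near $-T_1$.

Then $(e^{-\beta})'$ tends to zero at both ends of $(-T_2,-T_1)$, so
$$\int(\beta')^2e^{-\beta}=\int\beta''e^{-\beta}<\infty.\tag{8}$$

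Put $\phi=\Phi+\beta(\psi)$, and let $\mathcal A$ be the space of holomorphic forms in $L^2(D_{T_1},e^{-\phi})$. For $\theta\in C_c^\infty(S\cap\Omega')$ set
$$V_\theta=(\beta'(\psi)+\theta)F,\qquad \dot\theta=\theta_{\bar z}/\psi_{\bar z}.$$
By (1) and (8), $V_\theta\in L^2(D_{T_1},e^{-\phi})$. Since $\bar\partial V_\theta=(\beta''(\psi)+\dot\theta)\,\bar\partial\psi\wedge F$, Hörmander's estimate on the Stein manifold $D_{T_1}$ gives
$$\operatorname{dist}(V_\theta,\mathcal A)^2\le\int_S\frac{|\beta''(\psi)+\dot\theta|^2}{\beta''(\psi)}\,|F|^2e^{-\phi}.\tag{9}$$
(This is the argument of Section 4 with $V_j=V_\theta$ and $\phi_j=\Phi_j+\beta(\psi)$.)

We claim that $V_0\perp\mathcal A$. Any $H\in\mathcal A$ has its germ at $z_0$ in $\mathcal I(\Phi)\otimes K_\Omega$, and $\|H\|_x<\infty$ for $x>T_1$. Minimality of $F$ gives $\langle H,F\rangle_x=0$ for all such $x$. So the image of $iH\wedge\bar F\,e^{-\Phi}w(-\psi)$ under $-\psi$ is the zero measure on each $(x,\infty)$. Integrating $\beta'(-s)e^{-\beta(-s)}/w(s)$ and letting $x\downarrow T_1$ proves the claim.

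At $\theta=0$, formula (1) now shows that the two sides of (9) are $\kappa$ times the two sides of (8). So (9) is an equality at $\theta=0$.

**The first variation.** The terms linear in $\theta$ on the two sides of (9) must therefore agree:
$$\int\theta\,\beta'(\psi)|F|^2e^{-\phi}=\int\dot\theta\,|F|^2e^{-\phi}.$$
For $\theta$ supported in a coordinate chart, this reads
$$\int\big(\theta e^{-\beta(\psi)}\big)_{\bar z}\;Q\,g_z\;i\,dz\wedge d\bar z=0.$$
By Weyl's lemma, $Qg_z$ agrees almost everywhere with a holomorphic function. So does $Q$, since $g_z$ is holomorphic and nonzero. As $Q$ is real, it agrees almost everywhere with a locally constant function on $S\cap\Omega'$.

The sets $S$ cover $\Omega'$ except for the null set $\{g=\tau\}$. The function $-\log Q=\Phi-2\log|F/\partial g|$ is subharmonic on $\Omega'$, so it lies in $W^{1,1}_{\rm loc}$. Its gradient vanishes almost everywhere. Hence it is constant.

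Thus $\Phi=2\log|m|$ on $\Omega'$, where $m$ is a constant multiple of the meromorphic function $F/\partial g$. Since $\Phi$ is locally bounded above, $m$ has no poles. Both sides are then subharmonic on $\Omega$, so they agree everywhere.

Finally, $\operatorname{ord}_{z_0}m=\operatorname{ord}_{z_0}F+1$, and $m$ divides $F-f$ at $z_0$ because $\mathcal I(\Phi)_{z_0}=(m)$. So $\operatorname{ord}_{z_0}f=\operatorname{ord}_{z_0}F$, and (2) holds.

### Sufficiency

We first record a classical flux formula. Let $y<x\le0$. Let $\sigma$ be a meromorphic $1$-form on $\{g<x\}$ that is square integrable outside each neighbourhood of $z_0$, with at most a simple pole at $z_0$. Then
$$\int_{\{y<g<x\}}i\sigma\wedge\bar\partial g=2\pi(x-y)\operatorname{Res}_{z_0}\sigma.\tag{10}$$

To prove it, let $g_j\downarrow g$ be the Green functions of a smooth exhaustion of $\Omega$. The residue theorem on the compact level curves of $g_j$ gives (10) with $g_j$ in place of $g$. Likewise, the forms $\mathbf 1_{\{y<g_j<x\}}\partial g_j$ have squared $L^2$ norm $\pi(x-y)$. They vanish outside $\{g<x\}$ and on a fixed neighbourhood of $z_0$. They converge to $\mathbf 1_{\{y<g<x\}}\partial g$ almost everywhere, hence weakly in $L^2$. This proves (10).

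The minimum principle for $g_j$ shows that $g$ is bounded outside each neighbourhood of $z_0$. Together with the $L^2$ bound just obtained, this shows that $\sigma=\partial g$ is allowed in (10).

Now assume (2). Choose $\lambda\ne0$ so that $F=\lambda m\,\partial g$ has the same leading term as $f$ at $z_0$. Then $F$ is admissible, and $|F|^2e^{-\Phi}=|\lambda|^2|\partial g|^2$. Formula (10) with $\sigma=\partial g$ gives
$$\|F\|_t^2=\pi|\lambda|^2\cdot\begin{cases}\tfrac12\big(h(t)+h(-2\tau)\big),&0\le t\le-2\tau,\\[2pt] h(t),&t\ge-2\tau.\end{cases}$$

It remains to show that $F$ is minimal. Let $F+H$ be admissible on $D_t$ with finite norm, and put $\sigma=H/m$. This form is holomorphic at $z_0$. It is square integrable away from $z_0$, where $w(-\psi)$ is bounded below. By (10), the image under $g$ of
$$iH\wedge\bar F\,e^{-\Phi}=\bar\lambda\,i\sigma\wedge\bar\partial g$$
vanishes on bounded intervals. Hence $\langle H,F\rangle_t=0$. Therefore $G(t)=\|F\|_t^2$, which is affine in $h$ on both intervals. ∎
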